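\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sto}{\xrightarrow{\mathrm{s}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of spectral convergence for resolvent compactification of Koopman generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resolvent compactification, introduced by Giannakis and Valva, replaces the generator of a measure-preserving ergodic flow by real, skew-adjoint operators with compact resolvent. Their main theorem says that these operators converge spectrally to the generator as a smoothing parameter $\tau$ tends to zero. We give a short, self-contained proof of this theorem. The generator and all of its approximations are written as one fixed function of bounded self-adjoint operators $S_\tau$. A Chebyshev-type inequality for the powers of $S_\tau$ then gives convergence of the spectral projections directly, and resolvent convergence follows. The proof uses the spectral theorem, but not the Weierstrass approximation theorem, Stone's formula, or any result on strong resolvent convergence.

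\medskip
\noindent\emph{Keywords:} Koopman operators, spectral approximation, resolvent compactification, spectral projections

\noindent\emph{AMS classification:} 37A10, 47A58, 47B25
\end{abstract}

\section{Introduction}

A measure-preserving flow acts on square-integrable observables through a unitary group \cite{Koopman}, and the spectral measure of the generator $V$ of this group records the frequency content of the dynamics. This measure may have a dense set of atoms or a continuous part. For computation one would therefore like to replace $V$ by a skew-adjoint operator with discrete spectrum, without losing the spectral measure in the limit.

Giannakis and Valva \cite{GV} construct such operators $V_{z,\tau}$ by smoothing the modulus of the resolvent $R_z(V)=(z-V)^{-1}$, separately on positive and negative frequencies. Their main result \cite[Theorem~3.5]{GV} is that $V_{z,\tau}$ has the desired structure and converges to $V$, in strong resolvent sense and spectrally, as $\tau\to0^+$. In this paper we give a simpler proof of that result.

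\subsection{Review of earlier work}

The scheme of \cite{GV} combines the kernel smoothing of Das, Giannakis, and Slawinska \cite{DGS} with the resolvent viewpoint of Susuki, Mauroy, and Mezi\'c \cite{SMM}. It is surveyed in \cite{Colbrook} and used in \cite{Fock}. The later paper \cite{GV2} smooths a bounded transform of $V$, which leads to different operators and an iterated limit. We know of no proof of the theorem besides the original one.

That proof has three stages. First, Stone's formula and a double limit show that complex conjugation exchanges the two frequency subspaces. Second, Weierstrass approximation on one subspace, transferred to the other by conjugation, gives convergence of the resolvents. Third, a quoted theorem \cite[Proposition~13]{DGS} converts resolvent convergence into spectral convergence. The textbook proof of this last step applies the Stone--Weierstrass theorem, introduces a cutoff at infinity, and approximates indicator functions by continuous ones \cite[Theorems~VIII.20 and~VIII.24]{RS}. A recent streamlined treatment \cite{TWXZ} also proceeds from resolvents to projections.

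Several ideas used below have earlier sources. The signed operator $S_\tau$, and the fact that the compactified resolvent is a function of it, appear in \cite[Section~4.2]{GV}, where they serve to build finite-rank approximations. Convergence of spectral projections under strong convergence goes back to Rellich \cite{Rellich}. Detecting spectral subspaces by the growth of powers is the idea behind the proofs of the spectral theorem by Lengyel and Stone \cite{LS} and Leinfelder \cite{Leinfelder}. The passage from sets to functions is a standard step in the theory of weak convergence of measures \cite[Section~2]{Billingsley}. None of the convergence theorems in these works is assumed here.

\subsection{Contributions of this work}

The operators and the theorem are those of \cite{GV}. Our contribution is the proof, which has the following features.

\begin{enumerate}
\item \emph{One formula.} On zero-mean functions, $V_{z,\tau}=v(S_\tau)$ and $V=v(S_0)$ for a single explicit function $v$. The structural properties of $V_{z,\tau}$ can be read off from this formula, with no eigenbasis and no contour or resolvent integrals.

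\item \emph{Projections first.} We reverse the usual order of the argument. The indicator function of the complement of an interval $(c-r,c+r)$ is at most $|(x-c)/r|^n$, and powers pass to strong limits. This observation gives convergence of the spectral projections, from which everything else follows in a few lines. It replaces both the second and the third stage described above.

\item \emph{No loss of generality.} We prove all conclusions of \cite[Theorem~3.5]{GV}, including those that are quoted there from the literature. The semigroup law and the ergodicity of the smoothing operators are not needed.
\end{enumerate}

\subsection{Plan of the paper}

Section~\ref{sec:problem} fixes the setting and lists the properties to be established. Section~\ref{sec:framework} recalls the construction and proves the theorem. Section~\ref{sec:conclusions} contains concluding remarks. Numbered results of \cite{GV} refer to its arXiv version.

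\section{Problem statement}
\label{sec:problem}

\subsection{Dynamical system}

Let $\Phi^t$, $t\in\bbR$, be a continuous flow on a metric space, and let $\mu$ be an ergodic invariant Borel probability measure with compact support $X$. The Hilbert space $H=L^2(\mu)$ is separable. The Koopman operators $U^tf=f\circ\Phi^t$ form a strongly continuous unitary group on $H$, with skew-adjoint generator $V$. By ergodicity, $\ker V$ is the space $H_0$ of constant functions, and we put $\tilde H=H_0^\perp$.

Let $J$ denote complex conjugation on $H$. It preserves $H_0$ and $\tilde H$. It also commutes with every $U^t$, so $JVJ=V$. We write $\sto$ for strong operator convergence as $\tau\to0^+$, and $\chi_\Theta$ for the indicator function of a set $\Theta$.

\subsection{Spectral decomposition}

We use the spectral theorem in its standard form \cite[Chapters~4 and~5]{Schmudgen}. A self-adjoint operator $A$ has a unique spectral measure $F$, whose support is $\sigma(A)$. For a Borel function $g$ defined $F$-almost everywhere, the operator $g(A)=\int g\,dF$ satisfies
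\[
 g(A)^*=\bar g(A),\qquad
 \|g(A)f\|^2=\int|g|^2\,d\langle f,Ff\rangle,\qquad
 h(g(A))=(h\circ g)(A).
\]
The same holds for skew-adjoint operators, with $i\bbR$ in place of $\bbR$. We denote the spectral measure of $V$ by $E$.

Since $J$ is an antilinear isometric involution, $JF(\cdot)J$ is a projection-valued measure and $Jg(A)J=\int\bar g\,d(JFJ)$. The case $g(x)=x$ identifies $JFJ$ as the spectral measure of $JAJ$. Hence
\begin{equation}
 Jg(A)J=\bar g(JAJ).
 \label{eq:conj}
\end{equation}

\subsection{Spectral approximation}

Fix $z>0$. The operators $V_{z,\tau}$, $\tau>0$, are required to have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $V_{z,\tau}^*=-V_{z,\tau}$.
\item The resolvent of $V_{z,\tau}$ is compact.
\item $JV_{z,\tau}J=V_{z,\tau}$, with equality of domains.
\item $V_{z,\tau}\one=0$.
\item $R_\zeta(V_{z,\tau})\sto R_\zeta(V)$ for every $\zeta\in\bbC\setminus i\bbR$.
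\end{enumerate}
Writing $E_\tau$ for the spectral measure of $V_{z,\tau}$, we say that $V_{z,\tau}$ \emph{converges spectrally} to $V$ if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item $\dist(\lambda,\sigma(V_{z,\tau}))\to0$ as $\tau\to0^+$, for every $\lambda\in\sigma(V)$.
\item $h(V_{z,\tau})\sto h(V)$ for every bounded continuous $h:i\bbR\to\bbC$.
\item $E_\tau(\Theta)\sto E(\Theta)$ for every Borel set $\Theta\subseteq i\bbR$ whose boundary in $i\bbR$ satisfies $E(\partial\Theta)=0$.
\end{enumerate}
This contains the notion used in \cite[Theorem~2.2]{GV}, where (S1) is asserted along a sequence and (S3) for bounded sets.

\section{Resolvent compactification}
\label{sec:framework}

\subsection{Kernel integral operators}

The smoothing operators of \cite{GV} are $G_\tau f=\int_Xp_\tau(\cdot,x)f(x)\,d\mu(x)$, $\tau>0$. The kernels $p_\tau$ are nonnegative and continuous on $X\times X$, with $\int_Xp_\tau(x,\cdot)\,d\mu=1$. The $G_\tau$ are assumed to be strictly positive operators and to form a strongly continuous ergodic semigroup. We need only three consequences of these assumptions.
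\begin{enumerate}[label=(G\arabic*)]
\item $G_\tau$ is compact and commutes with $J$.
\item $0<\langle f,G_\tau f\rangle\le\|f\|^2$ for every nonzero $f\in H$.
\item $G_\tau\sto I$.
\end{enumerate}
Property (G1) holds because the kernel is bounded and real. Property (G3) and the lower bound in (G2) are among the assumptions. Positivity makes $G_\tau$ self-adjoint, so $p_\tau$ is symmetric, and integrating Jensen's inequality $|G_\tau f|^2\le G_\tau|f|^2$ gives $\|G_\tau\|\le1$. We set $G_0=I$.

\subsection{Frequency subspaces}

Let $\Pi_\pm=E(\pm i(0,\infty))$ and $H_\pm=\Pi_\pm H$, so that $\tilde H=H_+\oplus H_-$. Define
\[
 Q_\pm=|\Pi_\pm R_z(V)|^{1/2}=q(\pm V/i),\qquad
 q(\omega)=\chi_{(0,\infty)}(\omega)\,(z^2+\omega^2)^{-1/4}.
\]
The self-adjoint operator $Q_\pm$ maps $H_\pm$ injectively into itself, vanishes on $H_\pm^\perp$, and has norm at most $z^{-1/2}$. Since $J(V/i)J=-V/i$, equation \eqref{eq:conj} gives
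\begin{equation}
 JQ_\pm J=Q_\mp.
 \label{eq:Q}
\end{equation}

\subsection{Construction of the regularized generator}

The function $\lambda\mapsto(z-\lambda)^{-1}$ maps $i\bbR$ into the circle with diameter $[0,1/z]$. The point of modulus $s$ on the upper $(+)$ or lower $(-)$ half of this circle is $w(\pm s)$, where
\[
 w(x)=x\bigl(zx+i\sqrt{1-z^2x^2}\bigr),\qquad |x|\le1/z.
\]
Giannakis and Valva smooth the modulus $Q_\pm^2$ of the resolvent on $H_\pm$, and then map it back to the corresponding half of the circle. That is, they define
\begin{equation}
 R_{z,\tau}=
 \begin{cases}
  w(\pm Q_\pm G_\tau Q_\pm)&\text{on }H_\pm,\\
  z^{-1}I&\text{on }H_0,
 \end{cases}
 \qquad\qquad V_{z,\tau}=z-R_{z,\tau}^{-1}.
 \label{eq:def}
\end{equation}
Lemma~\ref{lem:S} below shows that these operators are well defined.

\begin{remark}
The construction in \cite[Section~3.3]{GV} is phrased through the inverse $a_z^{-1}$ of the modulus function and the inverse $\beta_z$ of the resolvent function. The explicit formula printed for each has a sign misprint. The inverses are $a_z^{-1}(s)=se^{i(\pi/2-\arcsin(zs))}=w(s)$ and $\beta_z(\lambda)=z-1/\lambda$. We use the true inverses, as the proof in \cite{GV} does. Likewise, the domain in (P3), printed there as $D(V)$, is that of $V_{z,\tau}$.
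\end{remark}

For $\tau\ge0$, define an operator on $\tilde H$ and a continuous function $v:\Sigma\to i\bbR$ by
\[
 S_\tau=Q_+G_\tau Q_+-Q_-G_\tau Q_-,\qquad
 v(x)=\frac{i\sqrt{1-z^2x^2}}{x},\qquad
 \Sigma=[-1/z,1/z]\setminus\{0\}.
\]

\begin{lemma}
\label{lem:S}
Each $S_\tau$ is self-adjoint, has spectral measure concentrated on $\Sigma$, and satisfies $JS_\tau J=-S_\tau$. It is compact for $\tau>0$, and $S_\tau\sto S_0$. With respect to $H=H_0\oplus\tilde H$,
\begin{equation}
 V_{z,\tau}=0\oplus v(S_\tau),\qquad V=0\oplus v(S_0).
 \label{eq:formula}
\end{equation}
\end{lemma}

\begin{proof}
The self-adjoint operator $S_\tau$ preserves $H_+$ and $H_-$. For nonzero $f\in H_\pm$, (G2) gives
\[
 0<\pm\langle f,S_\tau f\rangle=\langle Q_\pm f,G_\tau Q_\pm f\rangle\le\|f\|^2/z.
\]
So $S_\tau$ is injective with norm at most $1/z$, which means that its spectral measure is concentrated on $\Sigma$. The symmetry, compactness, and convergence follow from \eqref{eq:Q}, (G1), and (G3).

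On $\tilde H$, definition \eqref{eq:def} reads $R_{z,\tau}=w(S_\tau)$. Since $w=1/(z-v)$ on $\Sigma$, the operator $R_{z,\tau}$ is injective and the first identity in \eqref{eq:formula} holds. Finally, $S_0=Q_+^2-Q_-^2=k(V|_{\tilde H})$ with $k(i\omega)=\sgn(\omega)/\sqrt{z^2+\omega^2}$. As $v(k(i\omega))=i\omega$ for $\omega\ne0$, the second identity holds too.
\end{proof}

\subsection{Spectral convergence}

\begin{theorem}[Giannakis and Valva]
\label{thm:main}
Let $z>0$ and assume \textup{(G1)--(G3)}. Then the operators \eqref{eq:def} have properties \textup{(P1)--(P5)}, and they converge spectrally to $V$ in the sense of \textup{(S1)--(S3)}.
\end{theorem}

\begin{proof}
\emph{Properties (P1)--(P4).} Formula \eqref{eq:formula} gives (P4), and it gives (P1) because $v$ is imaginary. On $\tilde H$ the resolvent $w(S_\tau)$ is the compact operator $S_\tau$ times a bounded operator, and $\dim H_0=1$, so (P2) holds. Since $v$ is odd and imaginary, \eqref{eq:conj} gives $Jv(S_\tau)J=\bar v(-S_\tau)=v(S_\tau)$, which is (P3).

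\medskip
\emph{Property (S3).} Suppose that $E(\partial\Theta)=0$. Put $g=\chi_\Theta\circ v$, and let $F$ be the spectral measure of $S_0$. By \eqref{eq:formula}, we must show that $g(S_\tau)\sto g(S_0)$, and we know that $F(v^{-1}(\partial\Theta))=0$.

By continuity of $v$, every $c\in\Sigma\setminus v^{-1}(\partial\Theta)$ has a neighborhood $N=\Sigma\cap(c-r,c+r)$ on which $g$ is constant. Countably many of these sets cover $\Sigma\setminus v^{-1}(\partial\Theta)$, so the ranges of the projections $F(N)$ span a dense subspace of $\tilde H$. As $\|g(S_\tau)\|\le1$, it suffices to consider a vector $f=F(N)f$. For such a vector, $g(S_0)f=g(c)f$.

The key inequality is
\begin{equation}
 |g(x)-g(c)|\le\Bigl|\frac{x-c}{r}\Bigr|^n,\qquad x\in\Sigma,\quad n\ge1.
 \label{eq:key}
\end{equation}
Indeed, the left side vanishes on $N$, and off $N$ it is at most $1$ while the right side is at least $1$. With $A_\tau=(S_\tau-c)/r$, it follows that
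\[
 \|g(S_\tau)f-g(S_0)f\|=\|(g(S_\tau)-g(c))f\|\le\|A_\tau^nf\|.
\]
The $A_\tau$ are uniformly bounded and $A_\tau\sto A_0$, so $A_\tau^n\sto A_0^n$ for each fixed $n$. Therefore
\[
 \limsup_{\tau\to0^+}\|g(S_\tau)f-g(S_0)f\|^2\le\|A_0^nf\|^2
 =\int_N\Bigl|\frac{x-c}{r}\Bigr|^{2n}d\langle f,F(x)f\rangle.
\]
Since $|x-c|<r$ on $N$, the right side tends to $0$ as $n\to\infty$ by dominated convergence.

\medskip
\emph{Properties (S2) and (P5).} We may assume that $h$ is real. By separability, the mutually orthogonal projections $E(\{h=t\})$ vanish for all but countably many $t$. Given $\epsilon>0$, choose non-exceptional levels $t_0<\dots<t_m$, with gaps at most $\epsilon$ and $t_0<h<t_m$. The boundary of $\Theta_j=\{t_{j-1}<h\le t_j\}$ lies in $\{h=t_{j-1}\}\cup\{h=t_j\}$, so (S3) applies to $\Theta_j$. Since $|h-\sum_jt_j\chi_{\Theta_j}|\le\epsilon$, we get
\[
 \limsup_{\tau\to0^+}\|h(V_{z,\tau})f-h(V)f\|\le2\epsilon\|f\|,\qquad f\in H.
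\]
This proves (S2), and (P5) is the case $h(\lambda)=(\zeta-\lambda)^{-1}$.

\medskip
\emph{Property (S1).} For $\lambda\in\sigma(V)$ and $\delta>0$, let $h=\max(0,\delta-|\cdot-\lambda|)$. Then $h(V)\ne0$, so (S2) gives $h(V_{z,\tau})\ne0$ for all small $\tau$. For these $\tau$, $\dist(\lambda,\sigma(V_{z,\tau}))<\delta$.
\end{proof}

Taking $h(\lambda)=e^{t\lambda}$ in (S2) also gives convergence of the unitary groups, $e^{tV_{z,\tau}}\sto U^t$ for every $t\in\bbR$.

\begin{remark}
If only resolvent convergence at $\zeta=z$ is wanted, it can be read off from Lemma~\ref{lem:S}. By the binomial theorem, on $\tilde H$,
\[
 R_z(V_{z,\tau})=w(S_\tau)=zS_\tau^2+i\sum_{n\ge0}\binom{1/2}{n}(-z^2)^nS_\tau^{2n+1}.
\]
The series converges in norm, uniformly in $\tau$, because $\sum_n\bigl|\binom{1/2}{n}\bigr|=2$. Each term converges strongly, so the sum tends to $w(S_0)=R_z(V)|_{\tilde H}$. This is an explicit form of the polynomial approximation in \cite{GV}. Unlike \eqref{eq:key}, it does not by itself give (S1)--(S3).
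\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have derived the convergence theorem for resolvent compactification from the representation \eqref{eq:formula} and the inequality \eqref{eq:key}. Working with spectral projections makes the singularities of $v$ harmless. Its pole at $0$, which is responsible for the unboundedness of the generators, carries no spectral mass, and its square-root singularities at $\pm1/z$ play no role because only the continuity of $v$ on $\Sigma$ is used. The finite-rank and data-driven approximations of \cite[Sections~4 and~5]{GV} are separate results, which we have not considered here.

\end{document}
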